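\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\hd}{\mathcal H^2}
\newcommand{\As}{\mathcal A}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Ws}{\mathcal W}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Griffith's critical size for arbitrary cracks]
{Crack initiation in three dimensions:\\ Griffith's critical size for arbitrary cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

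\begin{document}

\begin{abstract}
We study how much energy a crack can release in a three dimensional, isotropic, linearly elastic body. The classical formula of Sack and Sneddon, on which the usual predictions of critical sizes and nucleation barriers rest, assumes that the crack is a flat disc. We prove that, up to an explicit factor close to one, it bounds the energy released by \emph{every} crack of the same area, with no assumption on shape, smoothness or number of components. For Poisson ratio $1/3$ the classical critical stress is thus correct within $3\%$ under hydrostatic tension, and within $10\%$ under any tensile load. We do not decide whether the disc is exactly optimal.

The main tool is an isoperimetric inequality which bounds the released energy by the areas of the shadows of the crack. It holds also for cavities and for cracks of infinite area. It is sharp, the sphere being extremal, under hydrostatic load for Poisson ratio at most $1/3$, and under every load for Poisson ratio $1/3$. For non uniform stresses we identify the leading term of the largest energy release by interior cracks of small area.
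\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

In Griffith's theory \cite{Gr} a crack costs an energy $k$ per unit area, and this cost has to be paid by the elastic energy which the crack releases. In three dimensions the basic computation is due to Sack \cite{Sa} and Sneddon \cite{Sn}. In an infinite isotropic body with Young modulus $E$ and Poisson ratio $\nu$, a flat disc of area $A$, orthogonal to a principal stress $p$, releases the energy
\begin{equation}\label{sack}
S(p)\,A^{3/2},\qquad S(p):=\frac{8(1-\nu^2)}{3\pi^{3/2}E}\,p^2 .
\end{equation}
The total energy $kA-S(p)A^{3/2}$ increases up to a critical area and decreases afterwards. This gives the critical size of a flaw and the barrier against the nucleation of a crack. In this argument the shape is prescribed, or optimized among ellipses (see for instance \cite{BS}). In the variational theory of Francfort and Marigo \cite{FM}, on the other hand, the crack is free. It may be curved, branched, or made of infinitely many interacting pieces, and one has to ask whether \eqref{sack} has anything to say about such competitors.

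The first answer was given by Chambolle, Giacomini and Ponsiglione \cite{CGP}. They proved that in a planar body with weak singularities there is a critical length below which no crack with at most $m$ components is energetically convenient, so that crack initiation is brutal. They removed the bound on the components for scalar displacements with continuous gradient, and they treated higher dimensions under a hypothesis which excludes elongated cracks. Their critical length is not explicit. Later work on the energy released by non smooth cracks, such as \cite{CFM,BCL,LLN}, concerns planar bodies. In three dimensions a bound of the form $CA^{3/2}$ can be deduced from the Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS}, with a constant whose size is unknown. A comparison with \eqref{sack} was available, as far as we know, only for cracks lying in one plane and opened by a normal load. There the problem is scalar, and the disc is optimal by symmetrization; this is due to Goldstein and Shifrin (see \cite{GE}).

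The aim of this paper is to prove that \eqref{sack} is valid for all cracks, up to a small explicit factor. Let $-1<\nu<1/2$ and let
\[
\C\xi:\xi=\frac{E}{1+\nu}\Big(|\xi|^2+\frac{\nu}{1-2\nu}(\tr\xi)^2\Big)
\]
for symmetric matrices $\xi$. Let $\Om\subset\R^3$ be a bounded connected Lipschitz open set. Given a symmetric matrix $\sigma$, we impose on $\partial\Om$ the displacement $\psi(x):=(\C^{-1}\sigma)x$, so that the uncracked body carries the uniform stress $\sigma$. A \emph{crack} is any countably rectifiable Borel set $\Gamma\subseteq\overline\Om$ with $\hd(\Gamma)<+\infty$. We denote by $\Rs_\sigma(\Gamma)$ the elastic energy that it releases (see \eqref{defR}), and we set
\begin{equation}\label{defPhi}
\Phi(\sigma):=\sup\frac{\Rs_\sigma(\Gamma)}{\hd(\Gamma)^{3/2}},
\end{equation}
the supremum being taken over all bodies $\Om$ and all cracks of positive area. Our main result is the following.

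\begin{theorem}\label{thmarea}
Let $p$ be the largest modulus of an eigenvalue of $\sigma$, and let
\[
\theta_\nu:=\frac{9\pi}{40}\max\Big\{\frac{2}{1+\nu},\frac1{1-\nu}\Big\}.
\]
Then
\begin{equation}\label{mainineq}
S(p)\le\Phi(\sigma)\le\Theta\,S(p),
\end{equation}
where $\Theta=\theta_\nu$ if $\sigma=pI$, $\Theta=1.16\,\theta_\nu$ if $\sigma$ is positive semidefinite, and $\Theta=2.8\,\theta_\nu$ in general.
\end{theorem}

In particular $\theta_{1/3}=27\pi/80<1.061$. Since energies are quadratic in the load, the stress at which a given area becomes critical lies between $\Theta^{-1/2}$ and $1$ times the classical value. The resulting lower bounds for this ratio are the following.
\[
\begin{array}{l|ccc}
 & \nu=1/3 & 1/4\le\nu\le3/8 & 0\le\nu<1/2\\ \hline
\text{hydrostatic tension} & 0.97 & 0.94 & 0.84\\
\text{any tensile load} & 0.90 & 0.87 & 0.78
\end{array}
\]

Theorem \ref{thmarea} comes from an estimate in which the area of the crack does not appear. For $\om\in\Sp$ let $\Gamma_\om$ be the orthogonal projection of $\Gamma$ on the plane $\om^\perp$. We call it a \emph{shadow} of $\Gamma$, and we let
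\[
\rho_\Gamma(\om):=\big(\hd(\Gamma_\om)/\pi\big)^{1/2}
\]
be the radius of the disc with the same area. We may now also allow $\Gamma$ to be a \emph{cavity}, by which we mean an arbitrary compact subset of $\overline\Om$ from which the material has been removed. Let us set
\[
M_\nu:=\max\{2(1-\nu),\,1+\nu\},\qquad \sigma^D:=\sigma-\tfrac13(\tr\sigma)I .
\]

\begin{theorem}\label{thmshadow}
Let $\Gamma$ be a crack or a cavity.
\begin{itemize}
\item[(i)] Under the hydrostatic stress $pI$,
\[
\Rs_{pI}(\Gamma)\le\frac{3\pi M_\nu}{2E}\,p^2\fint_\Sp\rho_\Gamma(\om)^3\,d\om .
\]
\item[(ii)] If $\rho_\Gamma\le r$ on $\Sp$, then for every $\sigma$
\[
\Rs_\sigma(\Gamma)\le\frac{\pi M_\nu}{2E}\,r^3\Big(\frac13(\tr\sigma)^2+\frac52|\sigma^D|^2\Big).
\]
\end{itemize}
Inequality {\rm(i)} is sharp for every $\nu\le1/3$, and {\rm(ii)} is sharp for every $\sigma$ if $\nu=1/3$. In these cases a spherical cavity in the infinite body gives equality.
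\end{theorem}

Thus, in the sharp cases, the spherical pore is the worst of all defects whose shadows do not exceed a given area. The use of a projected area to measure a defect is familiar in engineering from Murakami's empirical rule for fatigue limits \cite{Mu}.

The function $\Phi$ governs non uniform stresses as well. Let $\partial_D\Om\subseteq\partial\Om$ be relatively open and nonempty. Let $u\in H^1(\Om;\R^3)$ minimize the elastic energy among the displacements with the same trace on $\partial_D\Om$, and let $\sigma(x):=\C e(u)(x)$. Given a nonempty open set $U\subset\subset\Om$, let $\Ws(A)$ be the infimum of the elastic energy over all cracks in $U$ of area at most $A$.

\begin{theorem}\label{thmlocal}
We have
\[
\lim_{A\to0^+}\frac{\Ws(0)-\Ws(A)}{A^{3/2}}=\max_{x\in\overline U}\Phi(\sigma(x)).
\]
\end{theorem}

In the planar setting of \cite{CGP} the conclusion is that the derivative of the corresponding function at $0$ vanishes. Theorems \ref{thmarea} and \ref{thmlocal} give, in three dimensions, the first nonvanishing term and the size of its coefficient. As consequences of Theorem \ref{thmarea} we obtain an explicit critical area for brutal initiation, an explicit barrier valid along every path with continuously varying area, and a load below which an arbitrary pre-existing flaw cannot grow continuously beyond three times its area.

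It is natural to conjecture that $\Phi(\sigma)=S(p)$ for tensile loads and $\nu\ge0$, that is, that the disc is exactly the worst crack. We do not prove this. Some restriction on $\nu$ is needed, since the equality fails for $\nu$ close to $-1$ (Remark \ref{remlimits}).

Let us describe the method. The proof in \cite{CGP} modifies the stress in a few balls which cover the crack. We use straight lines instead. If a displacement $v$ has compact support, the integral $g_\om(y)$ of $e(v)\om\cdot\om$ along the line $y+\R\om$ vanishes whenever the line misses the crack. Hence the scalar function $g_\om$ lives on the shadow $\Gamma_\om$. The key estimate is
\begin{equation}\label{keyintro}
\int_{\R^3}\C e(v):e(v)\,dx\ge\frac{4E}{\pi M_\nu}\fint_\Sp[g_\om]^2\,d\om ,
\end{equation}
where $[\,\cdot\,]$ is the $H^{1/2}$ seminorm in the plane. Up to a factor, $[g]^2$ is the energy of a flat crack with opening $g$. So \eqref{keyintro} bounds the energy of an arbitrary crack from below by an average of energies of flat cracks, and each of these can be symmetrized separately. Neither a covering nor a Korn inequality is needed, and this is why so little is lost in the constants.

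The map $e(v)\mapsto g_\om$ is the longitudinal ray transform, and \eqref{keyintro} rests on its Plancherel (or Reshetnyak) formula, due for tensor fields to Sharafutdinov \cite[Section 2.15]{Sh}. The transform is used in strain tomography, see for instance \cite{W}. What we exploit is that the quadratic form in this formula is precisely the plane stress energy for $\nu=1/3$. Integration along lines which avoid the crack is a standard tool for non sharp estimates \cite{CCF}, and Labourie \cite{La} has used it to prove that minimizing cracks have large projections.

The paper is organized as follows. In Section \ref{secmain} we prove \eqref{keyintro} and deduce the main estimate. Section \ref{seciso} contains the proofs of Theorems \ref{thmshadow} and \ref{thmarea}, and Section \ref{seclocal} that of Theorem \ref{thmlocal}. Crack initiation is discussed in Section \ref{secini}. Some integrals on the sphere are computed in Appendix \ref{appsphere}.

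\section{The ray transform and the main estimate}\label{secmain}

For square integrable fields of symmetric matrices on $\R^3$ we write
\[
\langle\eps,\eps'\rangle:=\int_{\R^3}\C\eps:\eps'\,dx,\qquad\|\eps\|^2:=\langle\eps,\eps\rangle .
\]
Fields of matrices defined on a subset of $\R^3$ are extended by zero. We denote by $|F|$ the volume of a set $F$, and $\hat f(\zeta):=\int f(x)e^{-ix\cdot\zeta}dx$.

We use Dal Maso's space $GSBD$ \cite{DM}. A function $v$ in this space has an approximate symmetric gradient $e(v)$ and a countably rectifiable jump set $J_v$. It belongs to $GSBD^2$ if $e(v)\in L^2$ and $\hd(J_v)<+\infty$. In this section we need only the slicing property \cite[Theorems 8.1 and 9.1]{DM}: for every $\om\in\Sp$ and a.e.\ $y\in\om^\perp$, the function $s\mapsto v(y+s\om)\cdot\om$ is in $SBV_{\rm loc}$, it jumps only where $y+s\om\in J_v$, and its approximate derivative is $e(v)(y+s\om)\om\cdot\om$.

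If $\Gamma$ is a crack, the admissible variations are
\[
\As(\Gamma):=\{v\in GSBD^2(\R^3):\ v=0\text{ a.e.\ outside }\overline\Om,\ \hd(J_v\setminus\Gamma)=0\}.
\]
If $\Gamma$ is a cavity, they are
\[
\As(\Gamma):=\{v\in H^1_{\rm loc}(\R^3\setminus\Gamma;\R^3):\ v=0\text{ a.e.\ outside }\overline\Om,\ e(v)\in L^2(\R^3\setminus\Gamma)\}.
\]
For a set of both kinds the results of this section hold with either definition. The released energy is
\begin{equation}\label{defR}
\Rs_\sigma(\Gamma):=\frac12\int_\Om\C e(\psi):e(\psi)\,dx-\inf_{v\in\As(\Gamma)}\frac12\int_{\Om\setminus\Gamma}\C e(\psi+v):e(\psi+v)\,dx .
\end{equation}
Given $v\in\As(\Gamma)$, let $\eps_v:=e(v)$ outside $\Gamma$ and $\eps_v:=-\C^{-1}\sigma$ on $\Gamma$. For a crack $\eps_v=e(v)$ almost everywhere. Expanding the square we get
\begin{equation}\label{Rsup}
\Rs_\sigma(\Gamma)=\sup_{v\in\As(\Gamma)}\Big\{-\int_{\R^3}\sigma:\eps_v\,dx-\frac12\|\eps_v\|^2\Big\}.
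\end{equation}

The ray transform of a compactly supported field $\eps\in L^2$ is
\begin{equation}\label{defg}
g_\om(y):=\int_\R\eps(y+s\om)\om\cdot\om\,ds,\qquad\om\in\Sp,\ y\in\om^\perp .
\end{equation}
For every $\om$ it is a compactly supported function in $L^2(\om^\perp)$.

\begin{lemma}\label{lemsupport}
Let $v\in\As(\Gamma)$ and $\eps=\eps_v$. Then for every $\om$ we have $g_\om=0$ a.e.\ outside $\Gamma_\om$.
\end{lemma}

\begin{proof}
For a.e.\ $y\notin\Gamma_\om$ the function $s\mapsto v(y+s\om)\cdot\om$ is absolutely continuous, with derivative $\eps(y+s\om)\om\cdot\om$. For a crack this follows from the slicing property, since $J_v\setminus\Gamma$ has a negligible projection. For a cavity it holds because $v$ is in $H^1_{\rm loc}$ on the open cylinder $(\om^\perp\setminus\Gamma_\om)+\R\om$. The function vanishes for large $|s|$, so its derivative has integral zero.
\end{proof}

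The elastic moduli enter only through the next lemma.

\begin{lemma}\label{lemplane}
For every symmetric matrix $\xi$ and every plane $P$ through the origin,
\[
\C\xi:\xi\ge\frac{4E}{M_\nu}\fint_{\Sp\cap P}(\xi\om\cdot\om)^2\,d\om .
\]
\end{lemma}

\begin{proof}
By isotropy we may take $P=\{x_3=0\}$. Let $t$ be the trace and $d$ the trace free part of the block $(\xi_{ij})_{i,j\le2}$. For $\om=(\cos\phi,\sin\phi,0)$ we have $\xi\om\cdot\om=t/2+d_{11}\cos2\phi+d_{12}\sin2\phi$, so that
\[
\fint_{\Sp\cap P}(\xi\om\cdot\om)^2\,d\om=\frac{t^2+|d|^2}{4}.
\]
Let $c:=\nu/(1-2\nu)$. Since $1+c>0$, we have $z^2+c(t+z)^2\ge\frac{c}{1+c}t^2=\frac{\nu}{1-\nu}t^2$ for every $z\in\R$. Therefore
\[
\C\xi:\xi\ge\frac{E}{1+\nu}\Big(|d|^2+\frac{t^2}2+\xi_{33}^2+c(t+\xi_{33})^2\Big)
\ge\frac{E}{1+\nu}|d|^2+\frac{E}{2(1-\nu)}t^2\ge\frac{E}{M_\nu}(t^2+|d|^2).\qedhere
\]
\end{proof}

The last inequality is an identity for $\nu=1/3$. For a function $g\in L^2(\R^2)$ we set
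\[
[g]^2:=\frac1{(2\pi)^2}\int_{\R^2}|\zeta|\,|\hat g(\zeta)|^2\,d\zeta .
\]

\begin{proposition}\label{propkey}
For every compactly supported field $\eps\in L^2$ we have
\[
\|\eps\|^2\ge\frac{4E}{\pi M_\nu}\fint_\Sp[g_\om]^2\,d\om .
\]
\end{proposition}

\begin{proof}
The function $\hat\eps$ is continuous, and by Fubini's theorem $\hat g_\om(\zeta)=\hat\eps(\zeta)\om\cdot\om$ for $\zeta\in\om^\perp$. There is only one rotation invariant probability measure on the orthonormal pairs $(\om,\eta)$, so the two vectors may be averaged in either order. Using polar coordinates, first in $\om^\perp$ and then in $\R^3$, we obtain
\begin{align*}
\fint_\Sp[g_\om]^2\,d\om
&=\frac1{2\pi}\int_0^\infty s^2\fint_\Sp\fint_{\Sp\cap\om^\perp}|\hat\eps(s\eta)\om\cdot\om|^2\,d\eta\,d\om\,ds\\
&=\frac1{2\pi}\int_0^\infty s^2\fint_\Sp\fint_{\Sp\cap\eta^\perp}|\hat\eps(s\eta)\om\cdot\om|^2\,d\om\,d\eta\,ds
=\frac{\pi}{(2\pi)^3}\int_{\R^3}\fint_{\Sp\cap\zeta^\perp}|\hat\eps(\zeta)\om\cdot\om|^2\,d\om\,d\zeta .
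\end{align*}
We apply Lemma \ref{lemplane}, with $P=\zeta^\perp$, to the real and imaginary parts of $\hat\eps(\zeta)$. By Plancherel's theorem the last expression is at most $\pi M_\nu\|\eps\|^2/(4E)$.
\end{proof}

Next we recall the Saint-Venant inequality for the half Laplacian, which is the result on flat cracks quoted in the Introduction.

\begin{lemma}\label{lemSV}
If $g\in H^{1/2}(\R^2)$ vanishes outside a set of area $\pi r^2$, then
$\big(\int_{\R^2}g\,dy\big)^2\le\frac43r^3[g]^2$.
\end{lemma}

\begin{proof}
The quantity $[g]^2$ is a constant multiple of $\iint|g(x)-g(y)|^2|x-y|^{-3}dx\,dy$. It does not increase if we replace $g$ by $|g|$, and then by its symmetric decreasing rearrangement \cite[Theorem 9.2]{AL}. We may thus assume that $g$ vanishes outside the disc $D=\{|y|<r\}$. By dilation and mollification, $g$ is a limit in $H^{1/2}(\R^2)$ of functions in $C^\infty_c(D)$.

The function $w(y):=\frac2\pi(r^2-|y|^2)_+^{1/2}$ belongs to $H^{1/2}(\R^2)$ and satisfies $(-\Delta)^{1/2}w=1$ in $D$ (see \cite{Ge}). Testing with $g$ and with $w$ we get $|\int g|\le[g][w]$ and $[w]^2=\int w=\frac43r^3$.
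\end{proof}

We say that $a\in L^\infty(\Sp)$ \emph{represents} $\sigma$ if
\begin{equation}\label{represent}
\sigma=3\fint_\Sp a(\om)\,\om\otimes\om\,d\om .
\end{equation}
This expresses the load as a superposition of uniaxial ones. The main result of the section is the following.

\begin{theorem}\label{thmest}
Let $\Gamma$ be a crack or a cavity, and let $a$ represent $\sigma$. Then
\begin{equation}\label{mainest}
\Rs_\sigma(\Gamma)\le\frac{3\pi M_\nu}{2E}\fint_\Sp a(\om)^2\rho_\Gamma(\om)^3\,d\om .
\end{equation}
\end{theorem}

\begin{proof}
The set of lines meeting a Borel set is analytic, so $\rho_\Gamma$ is measurable. Let $B$ be the right hand side of \eqref{mainest}, let $v\in\As(\Gamma)$, and let $g_\om$ be the ray transform of $\eps_v$. By \eqref{represent} and \eqref{defg},
\[
\int_{\R^3}\sigma:\eps_v\,dx=3\fint_\Sp a(\om)\int_{\om^\perp}g_\om\,dy\,d\om .
\]
By Proposition \ref{propkey}, $g_\om\in H^{1/2}$ for a.e.\ $\om$. Lemmas \ref{lemsupport} and \ref{lemSV} then give $(\int g_\om)^2\le\frac43\rho_\Gamma(\om)^3[g_\om]^2$. Using the Cauchy--Schwarz inequality and Proposition \ref{propkey} again, we find
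\[
\Big(\int_{\R^3}\sigma:\eps_v\,dx\Big)^2\le12\fint_\Sp a^2\rho_\Gamma^3\,d\om\fint_\Sp[g_\om]^2\,d\om\le2B\,\|\eps_v\|^2 .
\]
Since $\sqrt{2B}\,s-s^2/2\le B$ for all $s$, the conclusion follows from \eqref{Rsup}.
\end{proof}

\section{The isoperimetric results}\label{seciso}

For the lower bounds we use two classical solutions in the infinite body. The first is that of the disc, which gives \eqref{sack}. The second is that of a spherical cavity of radius $r$, which releases the energy (see \cite{Es})
\begin{equation}\label{sphere}
\frac{\pi(1-\nu)}{E}\,r^3\Big(\frac13(\tr\sigma)^2+\frac{10(1+\nu)}{7-5\nu}|\sigma^D|^2\Big).
\end{equation}
A crack along the sphere releases the same energy, since the detached ball unloads completely.

In both cases the variation $v$ satisfies $v=O(|x|^{-2})$ and $\nabla v=O(|x|^{-3})$ at infinity. Let us cut it off between the radii $R/2$ and $R$. For large $R$ the linear term in \eqref{Rsup} is a surface integral over the defect, independent of $R$, and the quadratic term changes by $O(R^{-3})$. Hence the lower limit of $\Rs_\sigma(\Gamma)$ in $\Om=B_R$, as $R\to\infty$, is at least the value \eqref{sack} or \eqref{sphere}.

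\begin{proof}[Proof of Theorem \ref{thmshadow}]
The constant $a=p$ represents $pI$, and \eqref{mainest} gives (i). Since
\[
\fint_\Sp\om\otimes\om\,d\om=\frac13I,\qquad
\fint_\Sp(\sigma\om\cdot\om)\,\om\otimes\om\,d\om=\frac1{15}\big(2\sigma+(\tr\sigma)I\big),
\]
a general $\sigma$ is represented by
\begin{equation}\label{asigma}
a_\sigma(\om):=\frac13\tr\sigma+\frac52\,\sigma^D\om\cdot\om,\qquad\text{with}\qquad
\fint_\Sp a_\sigma^2\,d\om=\frac19(\tr\sigma)^2+\frac56|\sigma^D|^2 .
\end{equation}
This gives (ii).

If $\nu\le1/3$ then $M_\nu=2(1-\nu)$. For a ball of radius $r$ the bound in (i) is then $3\pi(1-\nu)p^2r^3/E$, which equals \eqref{sphere}. If $\nu=1/3$ we have in addition $10(1+\nu)/(7-5\nu)=5/2$, so the bound in (ii) equals \eqref{sphere} for every $\sigma$.
\end{proof}

Before turning to Theorem \ref{thmarea}, let us rewrite the definition of $\Phi$. Optimizing over the multiples of $v$ in \eqref{Rsup}, we see that $\Phi(\sigma)$ is the least constant such that
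\begin{equation}\label{Phiineq}
\Big(\int_{\R^3}\sigma:e(v)\,dx\Big)^2\le2\,\Phi(\sigma)\,\hd(J_v)^{3/2}\,\|e(v)\|^2
\end{equation}
for every $v\in GSBD^2(\R^3)$ with compact support. (If $\hd(J_v)=0$, the left hand side vanishes by the proof of Theorem \ref{thmest}.) Thus $\sqrt\Phi$ is a supremum of moduli of linear functions of $\sigma$. It is therefore convex and absolutely homogeneous.

\begin{proof}[Proof of Theorem \ref{thmarea}]
The lower bound is given by a disc orthogonal to an eigenvector of $\sigma$ with eigenvalue $\pm p$.

For the upper bound, let $\Gamma$ be a crack with area $A$ and unit normal $n(x)$. By the area formula and H\"older's inequality,
\begin{equation}\label{areaformula}
\hd(\Gamma_\om)^{3/2}\le\Big(\int_\Gamma|n\cdot\om|\,d\hd\Big)^{3/2}\le A^{1/2}\int_\Gamma|n\cdot\om|^{3/2}\,d\hd .
\end{equation}
Let us set
\begin{equation}\label{defN}
N(a):=\max_{n\in\Sp}\ \frac52\fint_\Sp a(\om)^2|n\cdot\om|^{3/2}\,d\om .
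\end{equation}
By \eqref{areaformula} and Fubini's theorem, $\fint a^2\rho_\Gamma^3\le\frac25N(a)(A/\pi)^{3/2}$. Hence, if $a$ represents $\sigma$, Theorem \ref{thmest} yields
\begin{equation}\label{PhiN}
\Phi(\sigma)\le\frac{3\pi M_\nu}{5\pi^{3/2}E}\,N(a)=\frac{9\pi M_\nu}{40(1-\nu^2)}\,S(1)\,N(a)=\theta_\nu\,S(1)\,N(a).
\end{equation}
Since $\fint|n\cdot\om|^{3/2}d\om=2/5$, the constant $a=p$ has $N(a)=p^2$. This proves the hydrostatic case.

By \eqref{PhiN} and Lemma \ref{lemsphere} in the Appendix, for every unit vector $b$ we have
\[
\Phi(b\otimes b)\le1.16\,\theta_\nu S(1),\qquad
\Phi(I-b\otimes b)\le1.16\,\theta_\nu S(1),\qquad
\Phi(I-2b\otimes b)\le2.8\,\theta_\nu S(1).
\]
By homogeneity we may assume $p=1$. If $\sigma$ is positive semidefinite, its eigenvalues form a point of the cube $[0,1]^3$. So $\sigma$ is a convex combination of matrices of the form $0$, $b\otimes b$, $I-b\otimes b$ and $I$. In general the eigenvalues form a point of $[-1,1]^3$, and $\sigma$ is a convex combination of matrices of the form $\pm I$ and $\pm(I-2b\otimes b)$. The convexity of $\sqrt\Phi$ concludes the proof.
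\end{proof}

In particular $\sqrt\Phi$ is a norm, and $\Phi$ is continuous.

\begin{remark}[Cavities of given surface area]\label{remcav}
Let $\Gamma$ be a cavity with Lipschitz boundary of area $2A$; this is the free surface of a crack of area $A$. Almost every line meeting $\Gamma$ meets $\partial\Gamma$ at least twice, so that $\hd(\Gamma_\om)\le\frac12\int_{\partial\Gamma}|n\cdot\om|\,d\hd$. Hence $\Rs_\sigma(\Gamma)\le\theta_\nu S(1)N(a)A^{3/2}$ as above. Since $\sqrt N$ is convex, we get again $\Rs_\sigma(\Gamma)\le\Theta S(p)A^{3/2}$.
\end{remark}

\begin{remark}[The role of the Poisson ratio]\label{remlimits}
Let $\sigma=pI$. Comparing \eqref{sack} with \eqref{sphere} we find the following facts.
\begin{itemize}
\item[(a)] If $1+\nu<9\pi/64$, a spherical crack releases more energy than the disc of the same area. Thus $\Phi(pI)>S(p)$ for such materials.
\item[(b)] If $1+\nu<9\pi/(16\sqrt2)$, in particular if $\nu\le0.24$, a spherical cavity of surface area $2A$ releases more energy than the disc of area $A$. In this range an argument which applies also to the cavities of Remark \ref{remcav} cannot give $\Theta=1$.
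\item[(c)] A disc of radius $r$ has $\fint\rho_\Gamma^3=\frac25r^3$. Hence, if $1+\nu>9\pi/20$, it releases more energy than the ball with the same value of $\fint\rho_\Gamma^3$. The extremality of the ball in Theorem \ref{thmshadow}(i) therefore fails for $\nu\ge0.42$.
\end{itemize}
\end{remark}

\section{The case of a non uniform stress}\label{seclocal}

In this section we prove Theorem \ref{thmlocal}. The stress $\sigma(x)=\C e(u)(x)$ is smooth in $\Om$, and
\begin{equation}\label{euler}
\int_\Om\sigma:e(y)\,dx=0\qquad\text{for all }y\in H^1(\Om;\R^3)\text{ with }y=0\text{ on }\partial_D\Om .
\end{equation}
By definition $\Ws(A)$ is the infimum of $\frac12\|e(u+v)\|^2$ over the set $\mathcal V(A)$ of all $v\in GSBD^2(\Om)$ such that $\hd(J_v\setminus U)=0$, $\hd(J_v)\le A$ and $v=0$ on $\partial_D\Om$. This set is invariant under multiplication by scalars, so that
\begin{equation}\label{Wdiff}
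\Ws(0)-\Ws(A)=\sup\Big\{\frac12\Big(\int_\Om\sigma:e(v)\,dx\Big)^2:\ v\in\mathcal V(A),\ \|e(v)\|=1\Big\}.
\end{equation}

A crack of small area may be spread over the whole of $U$, and we have to cut it into pieces on which $\sigma$ is almost constant. To do so at a negligible cost we use the following result.

\begin{theorem}[{\cite[Theorem 1.2]{CCS}}]\label{thmCCS}
There is a constant $c=c(\Om)$ with the following property. For every $v\in GSBD^2(\Om)$ there are a set of finite perimeter $F\subseteq\Om$ and a function $w\in H^1(\Om;\R^3)$ such that
\[
w=v\text{ in }\Om\setminus F,\qquad\hd(\partial^*F)\le c\,\hd(J_v),\qquad\|e(w)\|\le c\,\|e(v)\| .
\]
\end{theorem}

By the isoperimetric inequality, $|F|\le C\hd(J_v)^{3/2}$. The theorem also shows that $v$ belongs to $H^1$ on every Lipschitz subdomain in which it has no jump.

Let $\Pi$ be the projection, orthogonal for $\langle\cdot,\cdot\rangle$, onto the orthogonal complement of $\{e(\varphi):\varphi\in C^\infty_c(\R^3;\R^3)\}$. Adding such a $\varphi$ to $v$ changes neither $J_v$ nor $\int e(v)$. Therefore \eqref{Phiineq} improves to
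\begin{equation}\label{PhiPi}
\Big|\int_{\R^3}\tau:e(z)\,dx\Big|\le\sqrt{2\Phi(\tau)}\ \hd(J_z)^{3/4}\,\|\Pi e(z)\|
\end{equation}
for every constant symmetric matrix $\tau$ and every compactly supported $z\in GSBD^2(\R^3)$.

The operator $\Pi$ is a Fourier multiplier. Its symbol at $\zeta$ is the $\C$-orthogonal projection onto the complement of $\{b\otimes\zeta+\zeta\otimes b:b\in\R^3\}$, which is smooth and homogeneous of degree zero. So its kernel is $O(|x|^{-3})$ away from the origin, and by Young's inequality
\begin{equation}\label{far}
\|\Pi\eps\|_{L^2(\{\dist(\cdot,\,\supp\eps)\ge d\})}\le Cd^{-3/2}\|\eps\|_{L^1}
\end{equation}
for all $d>0$ and all compactly supported $\eps\in L^2$.

\begin{proof}[Proof of Theorem \ref{thmlocal}]
Let $\Phi_*:=\max_{\overline U}\Phi(\sigma(\cdot))$. We begin with the lower bound. Let $x_0\in U$, and let $v\in GSBD^2(\R^3)$ have compact support, with $\hd(J_v)>0$ and $e(v)\neq0$. For small $\lambda>0$ the function $\lambda v((x-x_0)/\lambda)$ belongs to $\mathcal V(\lambda^2\hd(J_v))$. By \eqref{Wdiff} and the continuity of $\sigma$,
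\[
\liminf_{A\to0^+}\frac{\Ws(0)-\Ws(A)}{A^{3/2}}\ge\frac{\big(\int\sigma(x_0):e(v)\,dx\big)^2}{2\,\hd(J_v)^{3/2}\|e(v)\|^2}.
\]
The supremum of the right hand side over $v$ and $x_0$ is $\Phi_*$.

For the upper bound, let $A_h\to0^+$ and $v_h\in\mathcal V(A_h)$ with $\|e(v_h)\|=1$. We may assume that $A_h^{-3/4}|\int\sigma:e(v_h)|$ has a limit $L\in[0,+\infty]$, and we have to prove that $L\le\sqrt{2\Phi_*}$. We pass freely to subsequences, and $C$ denotes constants independent of $h$.

\smallskip\noindent\emph{Step 1: reduction to variations living on a small set.}
Let $F_h$ and $w_h$ be given by Theorem \ref{thmCCS}, so that $|F_h|\le CA_h^{3/2}$. Fix $\chi\in C^\infty_c(\Om)$ equal to $1$ near $\overline U$, and set
\[
z_h:=\chi(v_h-w_h),\qquad y_h:=v_h-z_h=(1-\chi)v_h+\chi w_h,\qquad\eps_h:=e(z_h).
\]
Then $y_h\in H^1(\Om;\R^3)$ vanishes on $\partial_D\Om$, and $z_h$, extended by zero, belongs to $GSBD^2(\R^3)$.

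We cover $\supp\nabla\chi$ with finitely many balls compactly contained in $\Om\setminus\overline U$. On each of them $v_h-w_h$ is in $H^1$, has bounded strain in $L^2$, and vanishes on at least half of the ball for $h$ large. By the Poincar\'e--Korn inequality it is bounded in $L^2$ there. Hence $\|\eps_h\|+\|e(y_h)\|\le C$. Since $z_h=0$ outside $F_h$, we have $\eps_h=0$ a.e.\ outside $F_h$. Together with \eqref{euler} this gives
\begin{equation}\label{L1}
\|\eps_h\|_{L^1}\le CA_h^{3/4},\qquad\int_\Om\sigma:e(v_h)\,dx=\int_\Om\sigma:\eps_h\,dx .
\end{equation}

By Korn's inequality, $y_h$ minus a rigid motion has an extension $\tilde y_h$ which is bounded in $H^1(\R^3;\R^3)$. We have $\Pi e(\tilde y_h)=0$. The field $\eps_h+e(\tilde y_h)$ equals $e(v_h)$ in $\Om$ and $e(\tilde y_h)$ outside. Therefore
\[
\|\Pi\eps_h\|^2=\langle\Pi\eps_h,\eps_h+e(\tilde y_h)\rangle\le\|\Pi\eps_h\|+C\|\Pi\eps_h\|_{L^2(\R^3\setminus\Om)} .
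\]
The last term tends to zero by \eqref{far} and \eqref{L1}, so that
\begin{equation}\label{Pione}
\limsup_{h\to\infty}\|\Pi\eps_h\|\le1 .
\end{equation}

\smallskip\noindent\emph{Step 2: cutting along a grid.}
Fix $\delta>0$. For $q\in[0,\delta)^3$ let $\Sigma_q$ be the union of the faces of the cubic grid with vertices $q+\delta\mathbb Z^3$. Let $F'_h$ be the set of points at which $F_h$ does not have density zero. Then $|F_h'|=|F_h|$, and by Fubini's theorem
\[
\fint_{[0,\delta)^3}\hd(F'_h\cap\Sigma_q)\,dq=\frac{3|F_h|}{\delta}=o(A_h).
\]
We may assume that the measures $|\eps_h|^2dx$ converge weakly$^*$ to a finite measure $\mu$, and we note that $\mu(\Sigma_q)=0$ for a.e.\ $q$. Along a subsequence we can thus fix $\Sigma=\Sigma_q$ such that
\[
\hd(F'_h\cap\Sigma)=o(A_h),\qquad\mu(\Sigma)=0 .
\]

Let $Q_1,\dots,Q_m$ be the open cubes of the grid which meet $\supp\chi$, and set $z_h^j:=z_h1_{Q_j}$. Then $z_h^j\in GSBD^2(\R^3)$ and $\eps_h^j:=e(z_h^j)=\eps_h1_{Q_j}$. At every point outside $F_h'$ the approximate limit of $z^j_h$ is zero. Hence, up to an $\hd$-negligible set, the jump set of $z_h^j$ is contained in $(J_{v_h}\cap Q_j)\cup(F_h'\cap\partial Q_j)$. Denoting its area by $A_h^j$, we get
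\begin{equation}\label{areas}
\sum_jA_h^j\le A_h+o(A_h),\qquad A_h^j=o(A_h)\quad\text{if }Q_j\cap U=\emptyset .
\end{equation}

\smallskip\noindent\emph{Step 3: the pieces do not interact.}
Let $i\ne j$ and $d>0$. We split $Q_j$ into the points at distance at least $d$ from $\Sigma$ and the others. By \eqref{far},
\[
|\langle\Pi\eps_h^i,\Pi\eps_h^j\rangle|=|\langle\Pi\eps_h^i,\eps_h^j\rangle|
\le Cd^{-3/2}\|\eps_h\|_{L^1}+C\|\eps_h\|_{L^2(\{\dist(\cdot,\Sigma)\le d\})}.
\]
The upper limit of the right hand side is at most $C\mu(\{\dist(\cdot,\Sigma)\le d\})^{1/2}$, which tends to zero with $d$. So the left hand side tends to zero, and \eqref{Pione} gives
\begin{equation}\label{orth}
\limsup_{h\to\infty}\sum_j\|\Pi\eps_h^j\|^2\le1 .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Choose $x_j\in Q_j\cap\supp\chi$, with $x_j\in U$ whenever $Q_j$ meets $U$. On $Q_j\cap\supp\chi$ we have $|\sigma-\sigma(x_j)|\le C\delta$, with $C$ independent of $\delta$. By \eqref{L1} and \eqref{PhiPi},
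\[
\Big|\int_\Om\sigma:e(v_h)\,dx\Big|\le\sum_j\sqrt{2\Phi(\sigma(x_j))}\,(A_h^j)^{3/4}\|\Pi\eps_h^j\|+C\delta A_h^{3/4}.
\]
By \eqref{areas}, the cubes which miss $U$ contribute $o(A_h^{3/4})$. For the others $\Phi(\sigma(x_j))\le\Phi_*$. The Cauchy--Schwarz inequality, the bound $\sum_j(A_h^j)^{3/2}\le(\sum_jA_h^j)^{3/2}$, \eqref{areas} and \eqref{orth} now give $L\le\sqrt{2\Phi_*}+C\delta$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Quantitative properties of crack initiation}\label{secini}

We return to a uniform stress $\sigma\ne0$, with $p$ and $\Theta$ as in Theorem \ref{thmarea}, and we fix a toughness $k>0$. Let
\[
A_S:=\Big(\frac{2k}{3S(p)}\Big)^2=\pi\Big(\frac{\pi Ek}{4(1-\nu^2)p^2}\Big)^2,\qquad
A_c:=\Big(\frac{2k}{3\Phi(\sigma)}\Big)^2 .
\]
The first is Sack's critical area, at which $kA-S(p)A^{3/2}$ is maximal. The second is its analogue when all cracks compete. Theorem \ref{thmarea} states that
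\begin{equation}\label{AcAS}
\Theta^{-2}A_S\le A_c\le A_S .
\end{equation}
By \eqref{defPhi}, every crack of area $A$, in every body, satisfies
\begin{equation}\label{RA}
\Rs_\sigma(\Gamma)\le\frac23\,kA\sqrt{A/A_c}\,.
\end{equation}

\subsection{The critical area and the energy barrier}
Let $\Delta(\Gamma):=k\hd(\Gamma)-\Rs_\sigma(\Gamma)$ be the total energy of the cracked body minus that of the uncracked one.

\begin{proposition}\label{propbarrier}
The following facts hold.
\begin{itemize}
\item[(i)] If $0<\hd(\Gamma)<\frac94A_c$, then $\Delta(\Gamma)>0$. For every $A>\frac94A_c$ there are a body and a crack of area $A$ with $\Delta(\Gamma)<0$.
\item[(ii)] Let $(\Gamma_s)_{s\in[0,1]}$ be cracks whose area depends continuously on $s$, with $\Gamma_0=\emptyset$ and $\Delta(\Gamma_1)<0$. Then
\[
\sup_s\Delta(\Gamma_s)\ge\frac{kA_c}3\ge\Theta^{-2}\,\frac{kA_S}{3}.
\]
\end{itemize}
\end{proposition}

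\begin{proof}
By \eqref{RA}, a crack of area $A$ has $\Delta(\Gamma)\ge kA\big(1-\frac23\sqrt{A/A_c}\big)$. This gives the first part of (i). For the second, note that the ratio in \eqref{defPhi} is invariant under dilations of the pair $(\Om,\Gamma)$. It suffices to dilate an almost optimal pair until the area is $A$. In (ii) we have $\hd(\Gamma_1)\ge\frac94A_c$ by (i). Hence some $\Gamma_s$ has area $A_c$, and for it $\Delta(\Gamma_s)\ge kA_c/3$.
\end{proof}

The number $kA_S/3$ is the barrier met by a growing disc in the infinite body. For $\nu=1/3$ and hydrostatic tension, no other path lowers it by as much as $12\%$.

\subsection{Quasistatic evolutions}
We now apply the boundary displacement $t\psi$, with $t\in[0,1]$. We consider increasing cracks $\Gamma(t)$ of area $A(t)$, and displacements $u(t)$ on $\Om$ with $u(t)-t\psi\in\As(\Gamma(t))$. We assume only the following two conditions.
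\begin{itemize}
\item[(a)] \emph{Elastic equilibrium}: $u(t)$ minimizes the elastic energy for the crack $\Gamma(t)$.
\item[(b)] \emph{Energy inequality}: for every $t$,
\[
\frac12\|e(u(t))\|^2+kA(t)\le kA(0)+\int_0^t\int_\Om\C e(u(s)):e(\psi)\,dx\,ds .
\]
\end{itemize}
These conditions are satisfied by the evolutions of Francfort and Marigo, but they involve no rule for the choice of the crack.

\begin{theorem}\label{thmevol}
Assume {\rm(a)} and {\rm(b)}.
\begin{itemize}
\item[(i)] If $A(0)=0$, then for every $t>0$ either $A(t)=0$ or $A(t)\ge\frac94\,t^{-4}A_c\ge\frac94\,t^{-4}\Theta^{-2}A_S$.
\item[(ii)] If $A(0)<A_c/3$, then $A(t)$ never belongs to the interval $]3A(0),A_c]$. In particular, if $A$ is continuous, then $A(t)\le3A(0)$ for all $t$.
\end{itemize}
\end{theorem}

\begin{proof}
We estimate the work of the load as in \cite[Section 5]{CGP}. Let $W_0:=\frac12\int_\Om\C e(\psi):e(\psi)\,dx$. By (a), $\frac12\|e(u(s))\|^2\le s^2W_0$. By the Cauchy--Schwarz inequality the double integral in (b) is then at most $t^2W_0$. Moreover $\frac12\|e(u(t))\|^2=t^2(W_0-\Rs_\sigma(\Gamma(t)))$. Hence (b) and \eqref{RA} give
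\[
A(t)-A(0)\le\frac{t^2}{k}\,\Rs_\sigma(\Gamma(t))\le\frac23\,t^2A(t)\sqrt{A(t)/A_c}\,.
\]
Together with \eqref{AcAS} this proves (i). If $A(t)\le A_c$, the right hand side is at most $\frac23A(t)$, so that $A(t)\le3A(0)$. This proves (ii).
\end{proof}

\begin{remark}[A safe load]
Part (i) states that initiation is brutal, with an explicit size for the first crack. In part (ii), let $p_S$ be Sack's critical stress for a disc of area $A(0)>0$. By \eqref{AcAS} the hypothesis holds as soon as
\[
p<3^{-1/4}\,\Theta^{-1/2}\,p_S .
\]
For $\nu=1/3$ it suffices that $p\le0.73\,p_S$ under hydrostatic tension, and that $p\le0.68\,p_S$ under any tensile load. Nothing is assumed about the initial flaws except their total area.
\end{remark}

\appendix
\section{Some integrals on the sphere}\label{appsphere}

Let $P_l$ be the Legendre polynomials, and recall that $|P_l|\le1$ on $[-1,1]$.

\begin{lemma}\label{lemsphere}
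Let $b\in\Sp$, and consider the following polynomials in $b\cdot\om$:
\[
a_1:=\tfrac13+\tfrac53P_2-P_4,\qquad a_2:=\tfrac23-\tfrac53P_2-P_4,\qquad a_3:=\tfrac13-\tfrac{10}3P_2 .
\]
They represent $b\otimes b$, $I-b\otimes b$ and $I-2b\otimes b$ respectively. Moreover, with $N$ as in \eqref{defN},
\[
N(a_1)\le1.16,\qquad N(a_2)\le1.16,\qquad N(a_3)\le2.8 .
\]
\end{lemma}

\begin{proof}
Without the term $P_4$, these are the functions $a_\sigma$ of \eqref{asigma}. The term $P_4$ does not affect \eqref{represent}, since it is orthogonal to the polynomials of degree two.

We use the product formulas
\begin{gather*}
P_2^2=\tfrac15+\tfrac27P_2+\tfrac{18}{35}P_4,\qquad P_2P_4=\tfrac27P_2+\tfrac{20}{77}P_4+\tfrac5{11}P_6,\\
P_4^2=\tfrac19+\tfrac{100}{693}P_2+\tfrac{162}{1001}P_4+\tfrac{20}{99}P_6+\tfrac{490}{1287}P_8 .
\end{gather*}
By the Funk--Hecke formula, for even $l$,
\[
\frac52\fint_\Sp P_l(b\cdot\om)\,|n\cdot\om|^{3/2}\,d\om=\gamma_l\,P_l(b\cdot n),\qquad\gamma_l:=\frac52\int_0^1x^{3/2}P_l(x)\,dx .
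\]
The numbers $\gamma_l$ and the Legendre coefficients of the functions $a_i^2$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
l&0&2&4&6&8\\ \hline
\gamma_l&1&\frac13&-\frac1{39}&\frac5{663}&-\frac5{1547}\\ \hline
a_1^2&\frac79&\frac{760}{693}&\frac{58}{1001}&-\frac{130}{99}&\frac{490}{1287}\\
a_2^2&\frac{10}9&-\frac{230}{693}&\frac{1124}{1001}&\frac{170}{99}&\frac{490}{1287}\\
a_3^2&\frac73&\frac{20}{21}&\frac{40}7&0&0
\end{array}
\]
Therefore $N(a_i)=\max_{[-1,1]}G_i$, where, with an error of less than $10^{-4}$ in each coefficient,
\begin{align*}
G_1&=0.7778+0.3656\,P_2-0.0015\,P_4-0.0099\,P_6-0.0012\,P_8,\\
G_2&=1.1111-0.1106\,P_2-0.0288\,P_4+0.0130\,P_6-0.0012\,P_8,\\
G_3&=2.3333+0.3175\,P_2-0.1465\,P_4 .
\end{align*}
Adding the moduli of the coefficients we get $G_1\le1.157$ and $G_3\le2.798$. For $G_2$, let $y:=x^2\in[0,1]$. Then
\[
P_2=\frac{3y-1}2,\qquad P_4=\frac{35y^2-30y+3}8,\qquad
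P_6=\frac{231y^3-315y^2+105y-5}{16}\le\frac{-84y^2+105y-5}{16}.
\]
Using also $|P_8|\le1$, and including the rounding errors, we obtain
\[
G_2\le1.154+0.028\,y-0.19\,y^2\le1.156 .\qedhere
\]
\end{proof}

\end{document}
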